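# Lie structure on the first Hochschild cohomology of multiserial algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Artenstein, Lanzilotta and Solotar decomposed the Lie algebra $\mathrm{HH}^1(A)$ for complex toupie algebras. We extend their decomposition to all special multiserial algebras. For an arbitrary multiserial algebra, in any characteristic, we determine the simple composition factors of $\mathrm{HH}^1(A)$. They come from general linear, orthogonal and symplectic Lie algebras, apart from explicit exceptions in positive characteristic. In characteristic zero we also find which simple modules over a Levi subalgebra can occur in higher cohomology.

**Keywords:** Hochschild cohomology, multiserial algebra, Levi decomposition.

## 1. Introduction

This article deals with the Lie algebra $\mathrm{HH}^1(A)$ of a multiserial algebra $A$. Multiserial algebras were introduced by von Höhne and Waschbüsch [HW] and studied by Green and Schroll [GS1]. Most of them are of wild representation type.

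An algebra $kQ/I$ is *special multiserial* if for each arrow $a$ there is at most one arrow $b$ with $ab\notin I$, and at most one arrow $c$ with $ca\notin I$. Such algebras are multiserial. They include toupie, special biserial, almost gentle and Brauer configuration algebras.

Artenstein, Lanzilotta and Solotar proved in [ALS, Theorem 6.5] that a complex toupie algebra with $a$ arrows from the source to the sink, and with non-abelian $\mathrm{HH}^1$, satisfies
$$\mathrm{HH}^1(A)\cong \mathfrak z\oplus \mathfrak{sl}_a(\mathbb C)\ltimes(S_1\ltimes L_2),$$
where $\mathfrak z$, $S_1$ and $L_2$ are abelian. They also showed that only trivial and standard $\mathfrak{sl}_a$-modules occur in degrees at least two. They pointed out that the Hochschild cohomology of special multiserial algebras was known only in examples.

Other families have been treated separately. Strametz [St] described $\mathrm{HH}^1$ for monomial algebras. Gentle and Brauer graph algebras were studied in [CSS], [RSS] and [LX]. Eisele and Raedschelders [ER] considered the radical preserving part of $\mathrm{HH}^1$ for non-wild algebras in characteristic different from two. They showed that its simple factors are copies of $\mathfrak{sl}_2$, counted by chains of Kronecker quivers. Recently, Kristoffersen and Haugland [KH] found a basis of $\mathrm{HH}^*$ for almost gentle algebras, which are the quadratic monomial special multiserial algebras.

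Here we allow arbitrary quivers, non-monomial relations and any characteristic. For a special multiserial algebra over an algebraically closed field of characteristic zero, our result reads
$$\mathrm{HH}^1(A)=(\mathfrak s\oplus\mathfrak a)\ltimes\bar{\mathfrak n}.$$
The algebra $\mathfrak a$ is abelian, $\bar{\mathfrak n}$ is nilpotent, and $\mathfrak s$ is a product of algebras $\mathfrak{sl}_m$, $\mathfrak{so}_m$ and $\mathfrak{sp}_m$. The sizes $m$ are numbers of parallel arrows or eigenvalue multiplicities of matrices read from the relations. Every such product occurs. For a general multiserial algebra, the simple factors are read from an associative algebra with involution.

Several tools are adapted from elsewhere. The graph in Section 3 is modelled on graph maps between string modules [CB], and the order in Section 4 on the ordering of words in [GP]. Diagonal derivations go back at least to [PS]. We use the asymmetry of a bilinear form as in [Ri], and the algebra of adjoints of a bilinear map as in [BW].

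The article is organized as follows. Section 2 fixes notation and deals with derivations that do not preserve the radical. In Section 3 we compute the derivations of a special multiserial algebra. Section 4 contains the first main result, Theorem 4.3, and its explicit form, Theorem 4.5. The second main result, Theorem 5.2, covers all multiserial algebras. In Section 6 we find the simple $\mathfrak s$-modules that can occur in $\mathrm{HH}^*(A)$. We do not compute their multiplicities, and a final example shows that these are not determined by the data governing $\mathrm{HH}^1(A)$.

## 2. Preliminaries

Let $k$ be a field of characteristic $\ell\ge0$. Throughout, $A=kQ/I$ with $Q$ finite and connected and $I$ admissible. Paths are composed from left to right. We write $E=kQ_0$, $r=\operatorname{rad}A$ and $V=r/r^2$. Products of elements of $V$ are taken in $\operatorname{gr}A=\bigoplus r^n/r^{n+1}$.

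### 2.1. The reduced complex

By [Ci], $\mathrm{HH}^*(A)$ is the cohomology of $C^n=\operatorname{Hom}_{E^e}(r^{\otimes_E n},A)$ with the usual differential. In particular $\mathrm{HH}^1(A)=\mathfrak D/\mathfrak i$, where $\mathfrak D$ consists of the derivations vanishing on $E$ and $\mathfrak i=\operatorname{ad}(\bigoplus_i e_iAe_i)$. The ideal $\mathfrak i$ is solvable. Put
$$\mathfrak d=\{\delta\in\mathfrak D:\delta(r)\subseteq r\},\qquad \mathfrak d_1=\{\delta\in\mathfrak D:\delta(r)\subseteq r^2\},\qquad \mathrm{HH}^1_{\rm rad}(A)=\mathfrak d/\mathfrak i.$$
The Gerstenhaber bracket with $\delta\in\mathfrak d$ is induced by the natural action of $\delta$ on $C^n$. A subalgebra of $\mathfrak d$ that acts nilpotently on $V$ acts nilpotently on $A$, so it is nilpotent by Engel's theorem.

The *simple factors* of a finite dimensional Lie algebra $\mathfrak L$ are the non-abelian factors of a subnormal composition series, counted with multiplicity. Let $\mathfrak L^{(\infty)}$ be the last term of the derived series. Simple factors do not change on passing to a subalgebra containing $\mathfrak L^{(\infty)}$, or to a quotient by a solvable ideal.

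We write $\mathfrak o_m$ and $\mathfrak{sp}_m$ for the matrices $X$ with $X^tM+MX=0$, where $M$ is respectively the identity or an invertible alternating matrix of size $m$. For an algebra $\Sigma$ with involution, $\Sigma^-$ is the Lie algebra $\{z:z^*=-z\}$.

### 2.2. Multiserial algebras

The algebra $A$ is *multiserial* if $r$, both as a left and as a right module, is a sum of uniserial submodules whose pairwise intersections are zero or simple. We need only a weaker condition on $A/r^3$.

**Definition 2.1.** An element $u\in V$ is *right thin* if $\dim uV\le1$, and *left thin* if $\dim Vu\le1$. We call $A$ *weakly multiserial* if $V$ is spanned by its right thin elements and also by its left thin elements.

If $U\subseteq r$ is a uniserial right module, then $\dim Ur/Ur^2\le1$, so the image of $U$ in $V$ consists of right thin elements. Hence multiserial algebras are weakly multiserial. In a special multiserial algebra the arrows are thin on both sides. Note also that $e_iue_j$ is right thin whenever $u$ is.

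### 2.3. Derivations and the radical

**Definition 2.2.** The algebra $A$ is *exceptional* in either of the following cases:

- $\ell>2$ and $A\cong k[x]/(x^n)$ with $\ell\mid n$;
- $\ell=2$ and $A\cong k[x,y]/(x^2,y^2)$.

In the first case $\mathrm{HH}^1(A)=A\partial_x$ maps onto the Witt algebra $\operatorname{Der}k[x]/(x^\ell)$, with kernel contained in $\mathfrak d_1$. In the second case $\mathrm{HH}^1(A)$ is the Jacobson–Witt algebra in two variables. These Witt algebras are simple [SF], so in both cases there is exactly one simple factor.

**Proposition 2.3.** *Let $A$ be weakly multiserial and not exceptional. If $\ell\ne2$, then $\mathfrak D=\mathfrak d$. If $\ell=2$, then $\mathfrak D^{(\infty)}\subseteq\mathfrak d$.*

*Proof.* Fix a vertex idempotent $e$, with corresponding maximal ideal $\mathfrak m$. Let $\mathfrak D_e$ be the stabilizer of $\mathfrak m$ in $\mathfrak D$, so that $\mathfrak d=\bigcap_e\mathfrak D_e$. Each $\delta\in\mathfrak D$ induces a derivation $\partial$ of degree $-1$ of $\operatorname{gr}A$, and $\delta\in\mathfrak D_e$ exactly when $\partial(eVe)=0$. Thus $\mathfrak D/\mathfrak D_e$ embeds in $(eVe)^*$.

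Suppose $\delta\notin\mathfrak D_e$, and choose a right thin $u\in eVe$ with $\partial u=e$. The endomorphism
$$y\longmapsto\partial(uy)=y+u\,\partial y$$
of $eV$ has rank at most one. It is the identity on the hyperplane $\ker\partial$ and sends $u$ to $2u$. Hence $\dim eV\le2$, and $\dim eV=1$ if $\ell\neq2$. The same holds for $Ve$.

If $\ell\ne2$, it follows that $A=k[x]/(x^n)$. Since $\delta(x)$ is a unit and $nx^{n-1}\delta(x)=0$, the algebra is exceptional. This proves the first assertion.

Now let $\ell=2$, so that squares of derivations are derivations. We prove $\mathfrak D^{(\infty)}\subseteq\mathfrak D_e$. There are two nontrivial cases.

*Case 1: $\mathfrak D_e$ has codimension one.* Write $\mathfrak D=k\delta_0\oplus\mathfrak D_e$. The ideal $J=\{x\in\mathfrak m:\mathfrak Dx\subseteq\mathfrak m\}$ has codimension two in $A$. We claim that $\delta\delta'x\in\mathfrak m$ for $x\in J$ and $\delta,\delta'\in\mathfrak D$. This is clear if $\delta\in\mathfrak D_e$. If $\delta'\in\mathfrak D_e$, use $\delta\delta'=[\delta,\delta']+\delta'\delta$. If $\delta=\delta'=\delta_0$, use $\delta_0^2\in\mathfrak D$.

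So $J$ is $\mathfrak D$-stable. The Lie algebra $\operatorname{Der}(A/J)$ has dimension at most two and is therefore solvable. Hence $\mathfrak D^{(\infty)}A\subseteq J\subseteq\mathfrak m$.

*Case 2: $\mathfrak D_e$ has codimension two.* Then $Q$ consists of two loops at one vertex, and $\mathfrak D/\mathfrak d\cong V^*$. We show that $\mathfrak D$ is solvable.

Take a right thin basis $x,y$ of $V$. The dual basis extends to derivations $\partial_x,\partial_y$ of $\operatorname{gr}A$. From $\partial_x(xy)=y$, $\partial_x(x^2)=0$ and $\dim xV\le1$ we get $xy\neq0=x^2$. Similarly $yx\ne0=y^2$. If $yx=c\,xy$, applying $\partial_x$ gives $c=1$. Then $r^3=0$ and $A\cong\operatorname{gr}A$ is exceptional. So $xy$ and $yx$ are independent. Differentiating $x^2=y^2=0$ now shows that $\mathfrak d$ acts diagonally on $V$.

Let $\delta\in\mathfrak d_1$ induce $\bar\delta:V\to r^2/r^3$, and let $\delta'\in\mathfrak D$ induce $\partial$. Then $[\delta',\delta]$ lies in $\mathfrak d$ and acts on $V$ as $\partial\bar\delta$, which must be diagonal. The maps $\partial_x,\partial_y$ send $c\,xy+c'yx$ to $(c+c')y$ and $(c+c')x$ respectively. It follows that $\bar\delta(V)\subseteq k(xy+yx)$, and hence $\partial\bar\delta=0$. Thus $\mathfrak d_1$ is a nilpotent ideal of $\mathfrak D$.

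Put $\mathfrak L=\mathfrak D/\mathfrak d_1$ and $\mathfrak T=\mathfrak d/\mathfrak d_1$. The latter is a space of diagonal $2\times2$ matrices closed under squaring, so it is spanned by idempotent matrices. These act on $\mathfrak L$ as commuting idempotents. Hence $\mathfrak L=\mathfrak T\oplus k\xi\oplus k\eta$, where $\xi,\eta$ are weight vectors whose weights $\lambda,\mu$ are the two diagonal entries.

It suffices to show that $\dim[\mathfrak L,\mathfrak L]\le2$. This is clear if one weight is zero. Otherwise we show that $[\xi,\eta]=0$. If $\lambda\ne\mu$, this holds because $\lambda+\mu$ is not a weight. If $\lambda=\mu$, then $\mathfrak T=kh$ with $h$ the identity matrix. Write $(\operatorname{ad}\xi)^2=\operatorname{ad}\zeta$. The element $\zeta$ commutes with $h$ and $\xi$, so it is zero. Finally $[\xi,\eta]=ch$ for some $c$, and $c\xi=[\xi,[\xi,\eta]]=0$. ∎

## 3. Computation of the derivations

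In this section and the next, $A$ is special multiserial. For arrows $a,b$ we write $b=\sigma a$ when $ab\ne0$ in $A$. Thus $\sigma$ is a partially defined injective map on $Q_1$.

All paths considered have positive length. A nonzero path is determined by its length together with its first arrow, or together with its last arrow. It is *maximal* if $r$ annihilates it on both sides. Let $S\subseteq A$ be the span of the maximal paths.

**Lemma 3.1.** *A linear relation in $A$ between distinct nonzero paths involves only maximal paths.*

*Proof.* Suppose $\sum\lambda_pp=0$ and $\lambda_p\,pb\ne0$ for some $p$ and some arrow $b$. Take $p$ shortest with this property. Every nonzero term of $\sum\lambda_q\,qb$ ends in $pb$, so $(\lambda_p+x)pb=0$ for some $x\in r$. This is impossible because $\lambda_p+x$ is a unit. Left multiplication is treated in the same way. ∎

A *circuit* is a minimal linearly dependent set of maximal paths. By the lemma, $I$ is generated by:

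- (R1) the paths $ab\in I$ of length two;
- (R2) the paths $a_1\cdots a_n\in I$ with $a_{i+1}=\sigma a_i$ for all $i$;
- (R3) one linear relation for each circuit.

Fix a basis of $r$ consisting of paths. It contains all arrows and all nonzero non-maximal paths. For a basis path $p$ parallel to an arrow $a$, let $a\|p$ send $a$ to $p$ and the other arrows to zero. We write an $E$-bimodule map $\delta:kQ_1\to r$ as $\sum\delta_{a,p}\,a\|p$, and extend it to $kQ\to A$ by the Leibniz rule.

Let $\mathfrak t$ be the space of maps $\sum t_a\,a\|a$ for which the function $a_1\cdots a_n\mapsto\sum_i t_{a_i}$ is constant on each circuit.

**Definition 3.2.** The oriented graph $\Gamma$ has as vertices the symbols $a\|p$ with $p$ non-maximal and $p\neq a$. There is an edge from $a\|p$ to $b\|q$, with label $\lambda\in k^\times$, when
$$ab=0\qquad\text{and}\qquad pb=-\lambda\,aq\ne0.$$
A vertex $a\|p$ is *blocked* in either of the following cases:

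- some arrow $b$ satisfies $ab=0\ne pb$, but no edge starts at $a\|p$;
- some arrow $c$ satisfies $ca=0\ne cp$, but no edge ends at $a\|p$.

At most one path with a given first arrow is maximal. By Lemma 3.1, the nonzero paths with that first arrow are therefore linearly independent. The same is true for a given last arrow. Hence at most one edge starts, and at most one ends, at each vertex. The components of $\Gamma$ are oriented paths, possibly of length zero, and oriented cycles.

A component $C$ is *good* if it has no blocked vertex and, in case it is a cycle, the product of its labels is $1$. Up to a scalar, there is then a unique nonzero combination $\delta_C$ of its vertices whose coefficients satisfy $\delta_{b,q}=\lambda\delta_{a,p}$ along each edge.

Finally, let $\mathfrak e\subseteq\mathfrak D$ consist of the derivations sending all arrows into $E$. By Proposition 2.3 it vanishes unless $A$ is exceptional, or $\ell=2$ and $Q$ has a loop.

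**Theorem 3.3.** *We have $\mathfrak D=\mathfrak e\oplus\mathfrak d$. A basis of $\mathfrak d$ is formed by:*

1. *a basis of $\mathfrak t$;*
2. *the maps $a\|p$ with $p$ maximal and $p\neq a$;*
3. *the maps $\delta_C$, for $C$ a good component of $\Gamma$.*

*Proof.* We determine when $\delta:kQ_1\to r$ kills the relations.

Let $w=a_1\cdots a_n$ with $n\ge2$ and $a_{i+1}=\sigma a_i$ for all $i$. Replacing one $a_i$ by a path gives a path $w'$ which is at least as long as $w$ and shares its first or last arrow. If $w'\neq0$, it therefore begins or ends with $w$. Consequently $\delta$ always kills (R2), and
$$\delta(w)=\Big(\sum_i\delta_{a_i,a_i}\Big)w\qquad\text{if $w$ is maximal.}\tag{1}$$
The relation of a circuit is unique up to a scalar. So $\delta$ kills (R3) exactly when its diagonal part lies in $\mathfrak t$.

A relation $ab$ of type (R1) gives the equation
$$\sum_p\delta_{a,p}\,pb+\sum_q\delta_{b,q}\,aq=0 .$$
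Only vertices of $\Gamma$ contribute to it, and each sum contains at most one maximal path. By Lemma 3.1, the equation holds exactly when proportional terms from the two sums cancel and the other terms vanish. These conditions say that $\delta_{b,q}=\lambda\delta_{a,p}$ along edges and that blocked vertices have coefficient zero. This gives the basis of $\mathfrak d$.

For $\delta\in\mathfrak D$, write its restriction to the arrows as $\delta'+\delta''$, with values in $E$ and $r$ respectively. We check that both summands kill the relations. On (R1) their values lie in $kQ_1$ and $r^2$, which intersect trivially. On (R2), $\delta''$ vanishes, hence so does $\delta'$. On (R3), $\delta''$ takes values in $S$, while $\delta'$ gives combinations of proper subpaths of maximal paths. Both values vanish by Lemma 3.1. ∎

Subtracting $\dim\mathfrak i=\sum_i\dim e_iAe_i-\dim Z(A)$ from $\dim\mathfrak D$ gives $\dim\mathrm{HH}^1(A)$.

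## 4. Decomposition of $\mathrm{HH}^1(A)$ for special multiserial algebras

### 4.1. Bundles of arrows

For an arrow $a$ and $i\in\mathbb Z$, let $L_i(a)\subseteq A$ be the line spanned by $\sigma^i(a)\,\sigma^{i+1}(a)$. Put $L_i(a)=0$ if one of these arrows is undefined. Two parallel arrows are *equivalent*, written $a\sim b$, if $L_i(a)=L_i(b)$ for all $i$.

If $\sigma a$ is defined, $\sigma$ maps the class of $a$ bijectively onto the class of $\sigma a$. A *bundle* $B$ is an orbit $\tau_0,\dots,\tau_{d-1}$ of distinct classes, with $\tau_{i+1}=\sigma\tau_i$, whose common cardinality $m$ is at least two. It is *closed of period $d$* if $\sigma\tau_{d-1}=\tau_0$, and *open* otherwise. In the closed case indices are read modulo $d$.

Every nonzero path of length two in a bundle is proportional to a different path, so it is maximal. Thus the arrows of a bundle annihilate $r^2$.

Multiplication $k\tau_i\times k\tau_{i+1}\to A$ takes values in a line. Choose a generator of this line and let $G_i$ be the Gram matrix of the resulting pairing. It is a monomial matrix, that is, it has exactly one nonzero entry in each row and column. For a closed bundle put
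$$M=G_0\,(G_1^t)^{-1}G_2\,(G_3^t)^{-1}\cdots\quad(d\text{ factors}),\qquad
\Phi=\begin{cases}M^t&d\text{ even},\\ M^{-1}M^t&d\text{ odd}.\end{cases}$$

Let $\mathfrak g\subseteq\mathfrak d$ be the subalgebra preserving the span in $A$ of each equivalence class. Let $\mathfrak g_B$ be the ideal of $\mathfrak g$ formed by the elements that vanish on $r^2$ and on the arrows outside $B$.

**Lemma 4.1.** *Restriction to $k\tau_0$ gives an isomorphism*
$$\mathfrak g_B\cong\begin{cases}\mathfrak{gl}_m& B\text{ open},\\ \{X:X\Phi=\Phi X\}&B\text{ closed of even period},\\ \{X:X^tM+MX=0\}&B\text{ closed of odd period}.\end{cases}$$

*Proof.* Take endomorphisms $X_i$ of the spaces $k\tau_i$, and extend them by zero on $E$, on $r^2$ and on the other arrows. The Leibniz rule is automatic except for the products $k\tau_i\times k\tau_{i+1}\to A$, where it reads
$$X_i^tG_i+G_iX_{i+1}=0.\tag{2}$$
These equations determine every $X_i$ from $X_0$. For an open bundle they impose no further condition. For a closed bundle, iteration shows that $M^{-1}X_0^tM$ equals $X_d^t$ if $d$ is even and $-X_d$ if $d$ is odd. The remaining condition is $X_d=X_0$. ∎

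**Lemma 4.2.** *There is a partial order on the equivalence classes such that $[y]\le[x]$ whenever $x,y$ are arrows and $\delta_{x,y}\ne0$ for some $\delta\in\mathfrak d$.*

*Proof.* Order the finitely many subspaces $L_i(a)$ totally, putting $0$ first, then the lines contained in $S$, and then the other lines.

Let $x\neq y$ and $\delta_{x,y}\ne0$. We claim that $L_0(y)\le L_0(x)$, and that $\delta_{\sigma y,\sigma x}\ne0$ if $L_0(y)=L_0(x)\ne0$. We may assume that $b=\sigma y$ is defined. Then $xb=0\ne yb$, so Theorem 3.3 provides an edge from $x\|y$ to some $b\|q$ with $\delta_{b,q}\ne0$. The distinct paths $yb$ and $xq$ are proportional, hence maximal. If $q$ is an arrow, then $q=\sigma x$ and $L_0(x)=L_0(y)$. Otherwise $x\,\sigma(x)$ is not maximal, and $L_0(y)<L_0(x)$. This proves the claim.

Compare sequences of subspaces lexicographically, reversing the order in the second, fourth, … positions. Iterating the claim gives
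$$(L_0(y),L_1(y),\dots)\le(L_0(x),L_1(x),\dots).$$
By symmetry the same inequality holds for the sequences $(L_{-1},L_{-2},\dots)$. For parallel arrows, define $[y]\le[x]$ to mean that both inequalities hold. Equality in both means $x\sim y$, so this is a partial order. ∎

### 4.2. The decomposition

Let $\mathfrak n$ consist of the $\delta\in\mathfrak d$ with $\delta_{x,y}=0$ for all arrows $x\sim y$.

**Theorem 4.3.** *Let $A$ be a special multiserial algebra over any field. Then $\mathfrak n$ is a nilpotent ideal of $\mathfrak d$, and*
$$\mathrm{HH}^1_{\rm rad}(A)=(\mathfrak g/\operatorname{ad}E)\ltimes\bar{\mathfrak n},\qquad \mathfrak g=\mathfrak t+\bigoplus_B\mathfrak g_B,$$
*where $\bar{\mathfrak n}=\mathfrak n/\operatorname{ad}(\bigoplus_ie_ire_i)$ and $B$ runs over the bundles. This is all of $\mathrm{HH}^1(A)$ if $Q$ has no loops, or if $\ell\ne2$ and $A$ is not exceptional.*

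*Proof.* For $\delta\in\mathfrak d$ put $\delta^0=\sum_{x\sim y}\delta_{x,y}\,x\|y$. If $x\sim y$, the only possible neighbours of a vertex $x\|y$ of $\Gamma$ are $\sigma y\|\sigma x$ and $\sigma^{-1}y\|\sigma^{-1}x$. So these vertices form a union of components, and $\delta^0$ is a derivation by Theorem 3.3.

By Lemma 4.2, $\mathfrak d$ acts on $V$ by block triangular matrices, and $\delta^0$ is the block diagonal part of $\delta$. Hence $\delta\mapsto\delta^0$ is a Lie algebra retraction onto $\mathfrak g$. Its kernel $\mathfrak n$ acts nilpotently on $V$, so it is nilpotent. Since $\operatorname{ad}E\subseteq\mathfrak g$ and $\operatorname{ad}(e_ire_i)\subseteq\mathfrak n$, the decomposition $\mathfrak d=\mathfrak g\ltimes\mathfrak n$ passes to $\mathfrak d/\mathfrak i$.

Now take $\delta\in\mathfrak g$. After subtracting an element of $\mathfrak t$, its diagonal is zero, so it kills the arrows outside the bundles. Inside a bundle, each path of length two is zero or maximal, and so is killed by $\delta$ by (1). Thus (2) holds on each bundle and $\delta\in\bigoplus\mathfrak g_B$. In the cases listed last, $\mathfrak e=0$. ∎

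From now until the end of this section, $k$ is algebraically closed and $\ell\neq2$. For a closed bundle let $m(\lambda,j)$ be the number of Jordan blocks of $\Phi$ with eigenvalue $\lambda$ and size $j$. Put
$$\mathfrak c_B=\begin{cases}\mathfrak{gl}_m&B\text{ open},\\[2pt] \prod_{\lambda,j}\mathfrak{gl}_{m(\lambda,j)}&B\text{ closed, $d$ even},\\[2pt] \prod_j\Big(\mathfrak o_{m(1,j)}\times\mathfrak{sp}_{m(-1,j)}\times\prod_{\{\lambda,\lambda^{-1}\},\,\lambda\neq\pm1}\mathfrak{gl}_{m(\lambda,j)}\Big)&B\text{ closed, $d$ odd}.\end{cases}$$

**Lemma 4.4.** *There is a surjection $\mathfrak g_B\to\mathfrak c_B$ with nilpotent kernel. It is an isomorphism if $\ell=0$.*

*Proof.* We may assume that $B$ is closed. Since $\Phi$ is monomial, the $k[t]$-module it defines is a sum of modules $k[t]/(t^n-c)$ with $c\ne0$. Its Jordan blocks therefore have size $1$ if $\ell=0$, and size a power of $\ell$ otherwise. In particular all sizes are odd.

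The centralizer $\Sigma$ of $\Phi$ satisfies $\Sigma/\operatorname{rad}\Sigma=\prod\operatorname{Mat}_{m(\lambda,j)}(k)$, and it is semisimple if $\ell=0$. This settles the case of even period.

For odd period put $\beta(x,y)=x^tMy$ and $X^*=M^{-1}X^tM$. Then
$$\beta(Xx,y)=\beta(x,X^*y),\quad \beta(y,x)=\beta(x,\Phi y),\quad X^{**}=\Phi X\Phi^{-1},\quad\Phi^*=\Phi^{-1}.$$
Thus $*$ is an involution of $\Sigma$ and $\mathfrak g_B\cong\Sigma^-$. As $\ell\ne2$, this maps onto $(\Sigma/\operatorname{rad}\Sigma)^-$, with nilpotent kernel. The involution exchanges the factors belonging to $\lambda$ with those belonging to $\lambda^{-1}$. For $\lambda\ne\pm1$ this gives the general linear factors.

Let $\lambda=\pm1$ and restrict to the generalized eigenspace, on which $\beta$ is nondegenerate. There $T=\Phi-\Phi^{-1}$ is $\Phi-\lambda$ times a unit, and $T^*=-T$. Put $K_j=\ker T^j$. For odd $j$, the form $\beta_j(x,y)=\beta(x,T^{j-1}y)$ on $K_j$ satisfies $\beta_j(y,x)=\lambda\beta_j(x,y)$.

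The orthogonal of $K_j$ for $\beta$ is $\operatorname{im}T^j$, so the radical of $\beta_j$ is $K_{j-1}+TK_{j+1}$. The quotient of $K_j$ by this radical is the simple $\Sigma$-module indexed by $(\lambda,j)$, and $*$ is adjunction for $\beta_j$ on it. The corresponding factor is orthogonal for $\lambda=1$ and symplectic for $\lambda=-1$. ∎

**Theorem 4.5.** *Let $A$ be special multiserial and not exceptional, with $k$ algebraically closed and $\ell\ne2$. The simple factors of $\mathrm{HH}^1(A)$ are those of $\prod_B\mathfrak c_B$. If $\ell=0$, then*
$$\mathrm{HH}^1(A)=(\mathfrak s\oplus\mathfrak a)\ltimes\bar{\mathfrak n},\qquad\mathfrak s\cong\prod_B[\mathfrak c_B,\mathfrak c_B],$$
*where $\mathfrak a$ is abelian and commutes with $\mathfrak s$. The solvable radical is $\mathfrak a\ltimes\bar{\mathfrak n}$.*

*Proof.* The first assertion follows from Theorem 4.3 and Lemma 4.4, because $\mathfrak t$ is abelian.

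If $\ell=0$, then $\bigoplus\mathfrak g_B=\mathfrak s\oplus\mathfrak z$, with $\mathfrak s$ semisimple and with centre $\mathfrak z$ acting diagonalizably on $kQ_1$. Both summands are ideals of $\mathfrak g$. For $z\in\mathfrak z$, the operator $\operatorname{ad}z$ on $\mathfrak g$ is diagonalizable and has square zero, so $z$ is central in $\mathfrak g$. Hence $\mathfrak g/\mathfrak s$, which is spanned by the images of $\mathfrak t$ and $\mathfrak z$, is abelian. A semisimple ideal is a direct factor, and $\operatorname{ad}E$ is central in $\mathfrak g$. The decomposition follows. ∎

**Corollary 4.6.** *Under the same hypotheses, $\mathrm{HH}^1(A)$ is solvable if and only if every bundle is closed and has all $m(\lambda,j)\le1$, except that $m(1,j)=2$ is allowed for odd period.*

*Proof.* The nonzero solvable algebras among the factors of the $\mathfrak c_B$ are $\mathfrak{gl}_1$ and $\mathfrak o_2$. ∎

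**Examples 4.7.** (a) If $Q$ has no oriented cycles, all bundles are open. For a toupie algebra with source $0$ and sink $\omega$, the only possible bundle is the set $Z$ of arrows from $0$ to $\omega$, and $\bar{\mathfrak n}=\operatorname{Hom}_k(kZ,e_0r^2e_\omega)$. Theorem 4.5 gives $\mathfrak s=\mathfrak{sl}(kZ)$, as in [ALS, Theorem 6.5].

(b) In a Brauer configuration algebra [GS2], $\sigma$ is a permutation and the maximal paths are powers of its cycles. All maximal paths at a given vertex are equal in $A$. Let $n_{ij}$ count the arrows $i\to j$ that begin a maximal path of length two. These arrows form one class. For $i=j$ the period is one and $M$ is symmetric. For $i\ne j$ the period is two and $M$ is the identity. Hence, for $\ell=0$,
$$\mathfrak s\cong\prod_{n_{ii}\ge3}\mathfrak{so}_{n_{ii}}\times\prod_{i<j,\ n_{ij}\ge2}\mathfrak{sl}_{n_{ij}} .$$

## 5. The simple factors of $\mathrm{HH}^1(A)$ for multiserial algebras

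We return to an arbitrary field and assume only that $A$ is weakly multiserial. The following lemma replaces the combinatorics of paths.

**Lemma 5.1.** *The Lie algebra $\mathfrak d$ preserves a complete flag of subspaces of $r^2$.*

*Proof.* The space $r^n/r^{n+1}$ is spanned by products $u_1\cdots u_n$ of right thin elements. It suffices to show that for $n\ge2$ each nonzero product spans a $\mathfrak d$-stable line.

For $n=2$ this line is $L=u_1V$. Choose a left thin $v$ with $u_1v\ne0$. Then $L=k\,u_1v=Vv$, and
$$\delta(u_1v)=\delta(u_1)v+u_1\delta(v)\in Vv+u_1V=L.$$
For $n>2$, the line $L'=k\,u_1\cdots u_{n-1}$ is stable by induction. Hence $L'V$ is stable. It contains $u_1\cdots u_n$, and it has dimension at most one because $u_{n-1}$ is right thin. ∎

Let $\Lambda$ be the space of pairs $(f,g)$ of $E$-bimodule endomorphisms of $r$ that vanish on $r^2$ and satisfy
$$f(x)\,y=x\,g(y),\qquad g(x)\,y=x\,f(y)\qquad(x,y\in r).$$
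The rules
$$(f,g)(f',g')=(ff',g'g),\qquad(f,g)^*=(g,f)$$
make $\Lambda$ an associative algebra with involution, possibly without unit. Its quotient $\bar\Lambda$ by its radical is semisimple and inherits the involution. Define
$$\mathfrak c(A)=\bar\Lambda^-.$$

**Theorem 5.2.** *Let $A$ be a multiserial, or weakly multiserial, algebra which is not exceptional.*

1. *The Lie algebras $\mathrm{HH}^1(A)$ and $\mathfrak c(A)$ have the same simple factors, with the same multiplicities.*
2. *If $k$ is algebraically closed, then $\mathfrak c(A)$ is a product of algebras $\mathfrak{gl}_m$, $\mathfrak o_m$ and $\mathfrak{sp}_m$.*
3. *If moreover $\ell=0$, then $\mathrm{HH}^1(A)=\mathfrak s\ltimes\operatorname{rad}\mathrm{HH}^1(A)$ with $\mathfrak s\cong[\mathfrak c(A),\mathfrak c(A)]$. In particular, no factor of type $G_2$, $F_4$, $E_6$, $E_7$ or $E_8$ occurs.*

*Proof.* (1) Let $\mathfrak u=\{\delta\in\mathfrak d:\delta(r^2)=0\}$. By Lemma 5.1, $\mathfrak d/\mathfrak u$ is solvable. Together with Proposition 2.3, this gives $\mathfrak D^{(\infty)}\subseteq\mathfrak u$. Since $\mathfrak i$ is solvable, $\mathrm{HH}^1(A)$ and $\mathfrak u$ have the same simple factors.

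An $E$-bimodule endomorphism $f$ of $r$ vanishing on $r^2$ defines an element of $\mathfrak u$ exactly when $f(x)y+xf(y)=0$ for all $x,y\in r$. Hence $f\mapsto(f,-f)$ is a Lie algebra isomorphism $\mathfrak u\to\Lambda^-$.

The kernel of $\Lambda^-\to\mathfrak c(A)$ lies in the radical of $\Lambda$, so it is nilpotent. The image contains $z-z^*$ for every $z\in\bar\Lambda$. For $z,z'\in\mathfrak c(A)$ we have $[z,z']=zz'-(zz')^*$. So the image contains $[\mathfrak c(A),\mathfrak c(A)]$, even when $\ell=2$. This proves (1).

(2) The algebra $\bar\Lambda$ is a product of matrix algebras over $k$. Two factors exchanged by the involution contribute $\mathfrak{gl}_m$. On a stable factor, the involution is adjunction for a nondegenerate symmetric or alternating form [KMRT, §2]. Such a factor contributes $\mathfrak o_m$ or $\mathfrak{sp}_m$.

(3) By the proof of (1), a Levi subalgebra of $\mathfrak u$ maps isomorphically onto a Levi subalgebra of $\mathrm{HH}^1(A)$, and also onto the semisimple algebra $[\mathfrak c(A),\mathfrak c(A)]$. ∎

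The exceptional algebras have to be excluded. For them $\mathfrak d$, and hence $\mathfrak c(A)$, is solvable, while $\mathrm{HH}^1(A)$ is not. Statement (3) requires characteristic zero. Indeed, for odd $\ell$ the Kronecker algebra with $\ell$ arrows has $\mathrm{HH}^1=\mathfrak{pgl}_\ell$, which has zero radical and is not perfect. The multiserial condition is also needed on both sides.

**Proposition 5.3.** *Every complex semisimple Lie algebra is isomorphic to $\mathrm{HH}^1(A)$ for an algebra $A$ which is multiserial as a right module.*

*Proof.* Let $X$ be a simple module with regular highest weight. The closed orbit $Y\subseteq\mathbb P(X)$ is the full flag variety. Let $\hat Y\subseteq X$ be its cone, and let $U\subseteq X\otimes X$ be spanned by the $x\otimes x$ with $x\in\hat Y$. We use two known facts:

- $x\otimes x\in U$ only if $x\in\hat Y$ (Kostant; see [Li]);
- the identity component of $\operatorname{Aut}Y$ is the adjoint group [De].

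Define $A$ on three vertices by $e_1Ae_2=U$, $e_2Ae_3=X^*$ and $e_1Ae_3=X$, with contraction as product. Choose a basis of $U$ consisting of tensors $x\otimes x$. Each generates a uniserial right module of length two, so $A$ is multiserial on the right.

The automorphisms fixing $E$ form the stabilizer $H$ of $U$ in $\mathrm{GL}(X)\times\mathrm{GL}(X)$. If $(g,h)\in H$ and $0\ne x\in\hat Y$, then $gx\otimes hx\in U$ is symmetric. So $hx$ is proportional to $gx$, and $gx\in\hat Y$. Since $\hat Y$ is irreducible and spans $X$, an operator preserving all its lines is scalar.

It follows that $H/(\mathbb C^\times)^2$ embeds in $\operatorname{Aut}Y$, and its image contains the adjoint group. The Lie algebra of this quotient is $\mathfrak D/\operatorname{ad}E=\mathrm{HH}^1(A)$. ∎

## 6. $\mathrm{HH}^n(A)$ as a representation of the Levi subalgebra

Let $k$ be algebraically closed of characteristic zero. For a weakly multiserial algebra, take $\mathfrak s\subseteq\mathfrak u$ as in the proof of Theorem 5.2. Let $N$ be the sum of the standard modules of the factors of $\mathfrak c(A)$, together with their duals for the general linear factors. Thus $N\cong N^*$.

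**Theorem 6.1.** *Every simple $\mathfrak s$-submodule of $\mathrm{HH}^n(A)$ occurs in $N^{\otimes j}$ for some $0\le j\le n+1$. For each $n\ge2$ this bound is attained by a special multiserial algebra.*

*Proof.* The algebra $\Lambda$ acts on $r$ through the first component. Each composition factor is either killed by $\Lambda$ or is the simple module of a matrix factor of $\bar\Lambda$. By complete reducibility, $r$ and $A$ are sums of trivial $\mathfrak s$-modules and summands of $N$. The first assertion follows because $\mathrm{HH}^n(A)$ is a subquotient of $(r^*)^{\otimes n}\otimes A$.

For the second, take vertices $0,\dots,n$, two arrows $i-1\to i$ spanning $V_i$ for each $1\le i\le n$, and two arrows $0\to n$ spanning $V_0$. Impose $r^2=0$. Then $\mathfrak s=\prod_{i=0}^n\mathfrak{sl}(V_i)$, and the differentials vanish in positive degrees. So $\mathrm{HH}^n(A)=V_0\otimes V_1^*\otimes\dots\otimes V_n^*$. This module is simple and all $n+1$ factors act nontrivially on it, so it does not occur in $N^{\otimes j}$ for $j\le n$. ∎

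In particular, spin modules of the orthogonal factors never occur. There are no further restrictions on $\mathfrak s$ or on the simple modules that can occur in $\mathrm{HH}^*$.

**Theorem 6.2.** *Let $\mathfrak s$ be any product of algebras $\mathfrak{sl}_m$, $\mathfrak{sp}_m$ $(m\ge2)$ and $\mathfrak{so}_m$ $(m\ge3)$, and form $N$ from their standard modules as above. There is a local special multiserial algebra $A$ such that $\mathfrak s$ is a Levi subalgebra of $\mathrm{HH}^1(A)$ and $N^{\otimes j}$ embeds in $\mathrm{HH}^{2j-1}(A)$ for every $j\ge1$.*

*Proof.* To the $i$-th factor attach a space $N_i$ with a bilinear form $\beta_i$. For $\mathfrak{sl}_m$, $\mathfrak{sp}_m$ and $\mathfrak{so}_m$ respectively, take the Gram matrix
$$\begin{pmatrix}0&I_m\\2I_m&0\end{pmatrix},\qquad\begin{pmatrix}0&I_{m/2}\\-I_{m/2}&0\end{pmatrix},\qquad I_m .$$
Put $A=k\oplus kz\oplus\bigoplus_i(N_i\oplus k\omega_i)$. Set $xy=\beta_i(x,y)\omega_i$ for $x,y\in N_i$, and let all other products in the radical be zero.

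This algebra is special multiserial. Its bundles are the bases of the $N_i$, all of period one. The eigenvalues of $\Phi$ are $2^{\pm1}$, $-1$ and $1$ in the three cases. By Theorem 4.5 the Levi subalgebra is $\mathfrak s$, and $N=\bigoplus N_i$.

Consider the cochains
$$N\otimes kz\otimes N\otimes\dots\otimes kz\otimes N\longrightarrow kz$$
with $j$ copies of $N$, extended by zero using $r=N\oplus kz\oplus r^2$. They form a module isomorphic to $N^{\otimes j}$. They are cocycles, because $rz=zr=0$ and they vanish whenever an argument lies in $r^2$.

On the displayed tensors all products of adjacent entries vanish. A coboundary therefore takes values there in $NA+AN=N+r^2$. This space meets $kz$ trivially, so the cocycles inject into cohomology. ∎

To conclude, we give an example in which the multiplicities in higher cohomology depend on more than the nonzero paths, circuits and bundles.

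**Example 6.3.** Let $Q$ have four branches $a_ib_i$ of length two from $0$ to $1$, four branches $c_id_i$ of length two from $1$ to $2$, and a set $Z$ of at least two arrows from $0$ to $2$. Choose $x,y\in k^4$, each with distinct coordinates. Put $R=\langle\mathbf 1,x\rangle$ and $R'=\langle\mathbf 1,y\rangle$, where $\mathbf 1=(1,1,1,1)$. Let $I$ be generated by the paths of length three and by
$$b_ic_j\ \ (i\ne j),\qquad\sum_i\lambda_i\,a_ib_i\ \ (\lambda\in R),\qquad\sum_i\mu_i\,c_id_i\ \ (\mu\in R').$$

The algebra is special multiserial, and its nonzero paths and circuits do not depend on $x,y$. The graph $\Gamma$ is empty and $Z$ is the only bundle. Theorem 3.3 gives $\mathfrak d=k^{10}\oplus\mathfrak{gl}(kZ)$, and $\operatorname{ad}E$ projects isomorphically onto the first summand. So $\mathrm{HH}^1(A)\cong\mathfrak{gl}(kZ)$ for all $x,y$.

The space $r^{\otimes_E4}\cong k^4\otimes k^4$ has basis $a_i\otimes b_i\otimes c_j\otimes d_j$, and $C^5=0$. The two outer terms of the differential $C^3\to C^4$ vanish. Its three inner terms are dual to the components of
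$$k^4\otimes k^4\longrightarrow\big((k^4/R)\otimes k^4\big)\oplus k^4\oplus\big(k^4\otimes(k^4/R')\big),$$
where the middle component is the coordinatewise product. Therefore
$$\mathrm{HH}^4(A)\cong\operatorname{Hom}_k(K,kZ),\qquad K=\ker(R\otimes R'\to k^4).$$

The space $K$ consists of the polynomials $\alpha+\beta s+\gamma t+\varepsilon st$ vanishing at the four points $(x_i,y_i)$. A nonzero product of a polynomial in $s$ and a polynomial in $t$, both of degree at most one, vanishes at no more than two of these points. So a nonzero element of $K$ defines a Möbius transformation sending each $x_i$ to $y_i$, and such a transformation is unique.

Thus $\mathrm{HH}^4(A)$ is the standard representation of $\mathfrak{gl}(kZ)$ if $x$ and $y$ have the same cross-ratio, and it is zero otherwise.

## References

[ALS] D. Artenstein, M. Lanzilotta, A. Solotar, *Gerstenhaber structure on Hochschild cohomology of toupie algebras*, arXiv:1803.10310.

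[BW] P. A. Brooksbank, J. B. Wilson, *Computing isometry groups of Hermitian maps*, Trans. Amer. Math. Soc. 364 (2012), 1975–1996.

[CSS] C. Chaparro, S. Schroll, A. Solotar, *On the Lie algebra structure of the first Hochschild cohomology of gentle algebras and Brauer graph algebras*, arXiv:1811.02211.

[Ci] C. Cibils, *Rigidity of truncated quiver algebras*, Adv. Math. 79 (1990).

[CB] W. Crawley-Boevey, *Maps between representations of zero-relation algebras*, J. Algebra 126 (1989).

[De] M. Demazure, *Automorphismes et déformations des variétés de Borel*, Invent. Math. 39 (1977).

[ER] F. Eisele, T. Raedschelders, *On solvability of the first Hochschild cohomology of a finite-dimensional algebra*, arXiv:1903.07380.

[GP] I. M. Gelfand, V. A. Ponomarev, *Indecomposable representations of the Lorentz group*, Russian Math. Surveys 23 (1968).

[GS1] E. L. Green, S. Schroll, *Multiserial and special multiserial algebras and their representations*, arXiv:1509.00215.

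[GS2] E. L. Green, S. Schroll, *Brauer configuration algebras: a generalization of Brauer graph algebras*, Bull. Sci. Math. 141 (2017).

[HW] H.-J. von Höhne, J. Waschbüsch, *Die Struktur n-reihiger Algebren*, Comm. Algebra 12 (1984).

[KMRT] M.-A. Knus, A. Merkurjev, M. Rost, J.-P. Tignol, *The Book of Involutions*, Amer. Math. Soc., 1998.

[KH] R. B. Kristoffersen, J. Haugland, *Hochschild cohomology of almost gentle algebras*, arXiv:2612.31367.

[Li] W. Lichtenstein, *A system of quadrics describing the orbit of the highest weight vector*, Proc. Amer. Math. Soc. 84 (1982).

[LX] Y. Liu, B. Xing, *Generalized parallel paths method for computing the first Hochschild cohomology group with applications to Brauer graph algebras*, arXiv:2306.14372.

[PS] J. A. de la Peña, M. Saorín, *On the first Hochschild cohomology group of an algebra*, Manuscripta Math. 104 (2001).

[Ri] C. Riehm, *The equivalence of bilinear forms*, J. Algebra 31 (1974).

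[RSS] L. Rubio y Degrassi, S. Schroll, A. Solotar, *The first Hochschild cohomology as a Lie algebra*, arXiv:1903.12145.

[SF] H. Strade, R. Farnsteiner, *Modular Lie Algebras and Their Representations*, Marcel Dekker, 1988.

[St] C. Strametz, *The Lie algebra structure on the first Hochschild cohomology group of a monomial algebra*, arXiv:math/0111060.
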